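\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Property}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The Extension Degree of Maximum Sum Rank Convolutional Codes over Large Ground Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximum Sum Rank (MSR) convolutional codes give optimal protection against link failures when streaming over a network that is linearly coded in $\F_q$. They are defined over an extension field $\F_{q^M}$. Their original construction takes $M$ exponential in the code memory $m$, whereas for large $q$ no known lower bound on $M$ grows with $m$. We determine the dependence on $m$ up to a logarithmic factor. For fixed packet dimensions and every $q\ge 2^m$, the least possible $M$ lies between constant multiples of $m/\log m$ and $m$. For prime $M$ the logarithm is not needed. Hence, random codes are nearly optimal in this regime, and linearized Reed--Solomon codes, whose extension degree is independent of the number of network uses, have no streaming counterpart. Our proof makes the Galois conjugates of a code fail one at a time over the algebraic closure, and then shows that these failures lie on an irreducible variety defined over $\F_q$.
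\end{abstract}

\section{Introduction}

A transmitter that streams over a linearly coded network faces, at each time instance, an $n\times n$ channel matrix over a ground field $\F_q$. Failing links lower the rank of this matrix, and each source packet must nonetheless be decoded by a deadline. Mahmood, Badr, and Khisti \cite{mbk} showed that the rank loss tolerated by a convolutional code is governed by its column sum rank distance. They named the codes that maximize this distance up to the memory $m$ Maximum Sum Rank (MSR) codes, and constructed them over $\F_{q^M}$ with $M=q^{n(m+2)-1}$. The extension degree $M$ is the number of ground field symbols that a link carries at each time instance, and it also sets the cost of the arithmetic. The question of how large the field must be was left open in \cite{mbk}. Smaller fields have since been found by computer search for small parameters \cite{amn}.

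For block codes, the same question has a very favorable answer. Gabidulin codes \cite{gab} are optimal for one use of the network with $M=n$. Linearized Reed--Solomon codes \cite{mp,mpk} are optimal for any number of uses, still with $M=n$, as soon as $q$ exceeds that number. One may therefore hope that a large ground field also allows MSR codes with a bounded or slowly growing $M$. To our knowledge, nothing has excluded $M=n$. The field size has been studied at length for convolutional codes in the Hamming metric \cite{grs,hst,lieb}, and Chen \cite{chen} proved that optimal column distances up to a fixed time $L$ require a field size of order at least $n^{L-1}$. Such bounds apply to MSR codes, but they restrict only the size $q^M$ and say nothing about $M$ once $q$ is large.

In this work we show that over large ground fields, $M$ must grow almost linearly with the memory. If $q\ge m^{5M}$, then every MSR code satisfies $m=O(\nu(M)M)$, where $\nu(M)\le\log_2M$ is the number of prime factors of $M$ counted with multiplicity. The bound holds for every rate and in every characteristic. A standard counting argument provides MSR codes of rate $k/n$ with $M=O(k(n-k)m)$. For fixed $n$ and $k$, the two bounds agree up to a factor of order $\log m$, and up to a constant factor for prime $M$. The lower bound does not settle the problem for a fixed small ground field, nor does it capture the factor $k(n-k)$.

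We prove the lower bound by finding an $\F_q$-point on a variety of bad channels. The approach of exhibiting an absolutely irreducible component over the relevant finite field and applying the Lang--Weil estimate \cite{lw} is classical. It was used for rank metric block codes by Bartoli and Zhou \cite{bz} and by Bartoli, Zini, and Zullo \cite{bzz}, where the variety is a hypersurface and the extension field grows. Our variety has codimension $M$, with one equation for each Galois conjugate of the code, and the main task is to locate the component. Here we rely on causality. Once the received symbols are linearly dependent, no later channel matrix can remove the dependency. The $M$ equations can therefore be solved in $M$ successive time slots.

The remaining sections are arranged as follows. Section~\ref{sec:problem} states the problem and the results, and Section~\ref{sec:background} collects the geometric background. Section~\ref{sec:reduction} reduces the lower bound to a system of equations. Sections~\ref{sec:separation} and~\ref{sec:slot} show how to make one conjugate fail without making any other fail. The lower bound is proved in Section~\ref{sec:component} and the upper bound in Section~\ref{sec:existence}.

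\section{The Field Size Problem}
\label{sec:problem}

\subsection{MSR Codes}

Let $1\le k<n$. A convolutional code $\cC[n,k,m]$ over $\F_{q^M}$ is specified by matrices $\bG_0,\dots,\bG_m\in\F_{q^M}^{k\times n}$, where $\bG_0$ has rank $k$. It maps source packets $\bs_t\in\F_{q^M}^k$, $t\ge0$, to channel packets $\bx_t=\sum_i\bs_{t-i}\bG_i$. We write $\bx_{[0,j]}=\bs_{[0,j]}\bG_j^{\mathrm{EX}}$, where $\bG_j^{\mathrm{EX}}$ is the corresponding block triangular Toeplitz matrix. The rank of a packet is the dimension of the $\F_q$-span of its entries. The $j$-th column sum rank distance is
\begin{align*}
d_R(j)=\min_{\bs_0\ne\mathbf 0}\ \sum_{t=0}^j\rank(\bx_t)\le(n-k)(j+1)+1 ,
\end{align*}
and the code is MSR if equality holds for $j=m$. This is the condition for decoding with delay $m$ under a total rank loss of $(n-k)(m+1)$ in each window of $m+1$ network uses \cite[Theorem 2]{mbk}. We use the following characterization.

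\begin{prop}[Mahmood et al., {\cite[Lemma 1 and Theorem 3]{mbk}}]
\label{prop:msr}
If $d_R(j)$ meets its upper bound, then so does $d_R(i)$ for all $i\le j$. Moreover, $d_R(j)$ meets its upper bound if and only if $\bG_j^{\mathrm{EX}}\diag(\bA_0,\dots,\bA_j)$ is non-singular for all matrices $\bA_t\in\F_q^{n\times\rho_t}$ of rank $\rho_t$ such that
\begin{align}
\label{eq:profile}
\sum_{i=0}^t\rho_i\le k(t+1)\quad\text{for } 0\le t\le j,\text{ with equality for }t=j.
\end{align}
\end{prop}

In particular, the matrices $\bG_0,\dots,\bG_j$ of an MSR code define an MSR code $\cC[n,k,j]$ for each $j\le m$.

\subsection{Main Results}

Throughout the paper, $C=71442$. We have not tried to optimize this constant.

\begin{thm}
\label{thm:lower}
Let $m\ge1$ and $q\ge m^{5M}$. If an MSR code $\cC[n,k,m]$ exists over $\F_{q^M}$, then
\begin{align*}
m<C\,\nu(M)\,M .
\end{align*}
\end{thm}

\begin{thm}
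\label{thm:upper}
An MSR code $\cC[n,k,m]$ exists over $\F_{q^M}$ for every $q$ and every $M\ge 6k(n-k)(m+1)$. If $q>k(m+1)12^{m+1}$, then $M>k(n-k)(m+1)$ suffices.
\end{thm}

Given $q,n,k$, and $m$, let $M_{\min}$ be the least extension degree for which an MSR code exists. Let $M_{\mathrm{th}}$ be the least integer such that MSR codes exist for all $M\ge M_{\mathrm{th}}$.

\begin{cor}
\label{cor:main}
We have $M_{\min}\le M_{\mathrm{th}}\le6k(n-k)(m+1)$, and the following lower bounds hold:
\begin{enumerate}
\item If $\mu=\min\{m,\lfloor\log_2q\rfloor\}\ge2$, then $M_{\min}>\mu/(C\log_2\mu)$. In particular, $M_{\min}>m/(C\log_2m)$ for $m\ge2$ and $q\ge2^m$.
\item If $m\ge2C$ and $q\ge m^m$, then $M_{\mathrm{th}}>m/(2C)$.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:upper}. Suppose that an MSR code exists with $M\le\mu/(C\log_2\mu)$. Then $\mu^{5M}\le2^\mu\le q$. Theorem~\ref{thm:lower}, applied to the code truncated to memory $\mu$, gives the contradiction $\mu<CM\log_2M\le\mu$. For the second bound, Bertrand's postulate provides a prime $M$ with $m/(2C)<M\le m/C$. Theorem~\ref{thm:lower} excludes this degree.
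\end{IEEEproof}

\section{Background}
\label{sec:background}

We work in an algebraically closed field $\Omega$ of infinite transcendence degree over $\Fb$. Varieties are affine, and irreducible means irreducible over $\Omega$. Let $K$ be a finitely generated extension of $\Fb$ inside $\Omega$. A vector is \emph{$K$-rational} if its entries lie in $K$, and a linear space is $K$-rational if it has a basis of such vectors. A point of an irreducible variety $Z$ defined over $K$ is \emph{generic over $K$} if its coordinates have transcendence degree $\dim Z$ over $K$. Such a point is unique up to $K$-isomorphism, and a polynomial over $K$ that vanishes at it vanishes on $Z$.

We use the Jacobian criterion in the following form, which is valid in every characteristic. Suppose that some regular functions vanish at a point and have linearly independent differentials there. Then their zero set has exactly one irreducible component through the point. Its codimension is the number of functions. Its conormal space at the point, which consists of the differentials of all functions that vanish on it, is spanned by the given differentials.

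\begin{thm}[Cafure and Matera, {\cite[Theorem 7.1]{cm}}]
\label{thm:cm}
Let $Z$ be an absolutely irreducible affine variety defined over $\F_q$, of dimension $e>0$ and degree $\Delta$. If $q>2(e+1)\Delta^2$, then
\begin{align*}
\bigl|\,|Z(\F_q)|-q^e\,\bigr|\le(\Delta-1)(\Delta-2)q^{e-1/2}+5\Delta^{13/3}q^{e-1}.
\end{align*}
\end{thm}

\section{Reduction to a System of Equations}
\label{sec:reduction}

\subsection{Codes of Rate One Half}

For scalar sequences $h$ and $u$, let $(h*u)_t=\sum_{i=0}^th_iu_{t-i}$. A non-zero sequence \emph{starts} at the time of its first non-zero entry. The unit sequence at time $t$ is denoted by $e_t$.

\begin{lem}
\label{lem:half}
If an MSR code $\cC[n,k,m]$ with $m\ge1$ exists over $\F_{q^M}$, then there are $h_0,\dots,h_m\in\F_{q^M}$ with $h_0\notin\F_q$ and $h_1=1$, such that the packets $(u_t,(h*u)_t)$ form an MSR code $\cC[2,1,m]$.
\end{lem}

\begin{IEEEproof}
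By Property~\ref{prop:msr}, the first $k$ columns of $\bG_0$ are independent. We multiply $\sum_i\bG_iD^i$ on the left by the inverse of its first $k$ columns, modulo $D^{m+1}$. This makes the encoder systematic and preserves the set of sequences $\bx_{[0,m]}$. Let $h_i$ be the entry in position $(k,k+1)$ of the new $\bG_i$. The source packets $(0,\dots,0,u_t)$ give
\begin{align*}
\rank(\bx_t)\le\rank\bigl(u_t,(h*u)_t\bigr)+n-k-1 .
\end{align*}
Summing over $t$ shows that $h$ defines an MSR code. We have $h_0\notin\F_q$ because its distance $d_R(0)$ is $2$, and $h_1\neq0$ because $d_R(1)$ is $3$. Finally, replacing $h_i$ by $h_i/h_1^i$ and $u_t$ by $u_t/h_1^t$ only multiplies each packet by a non-zero scalar.
\end{IEEEproof}

For $s\in\Z_M$, the $s$-th \emph{conjugate} of $h$ is the sequence $h^{(s)}$ with entries $h_i^{q^s}$. Given $s$, a sequence $u$ over $\Omega$ is \emph{silent} at time $t$ if $u_t=(h^{(s)}*u)_t=0$.

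\begin{lem}
\label{lem:silent}
If $u$ starts at time $a$ and $a\le t\le m$, then $u$ has fewer silent times than non-zero entries in $[a,t]$.
\end{lem}

\begin{IEEEproof}
Otherwise, let $j\ge a$ be the first time at which the two counts in $[a,j]$ are equal. Choose $\rho_t=0$ where $u_t\ne0$, the $2\times2$ identity matrix at the silent times of $[a,j]$, and $\bA_t=(1,0)^{\mathsf T}$ at all other times of $[0,j]$. These ranks satisfy \eqref{eq:profile} with $k=1$. The determinant in Property~\ref{prop:msr} is thus non-zero, and so is its $s$-th conjugate. However, $u_{[0,j]}$ lies in the kernel of the conjugate matrix.
\end{IEEEproof}

\subsection{The Chain of Subfields}

We prove Theorem~\ref{thm:lower} by induction on $M$. By Lemma~\ref{lem:half}, no MSR code has $M=1$. From here to the end of Section~\ref{sec:component}, we let $M\ge2$, write $\nu=\nu(M)$, fix $h$ as in Lemma~\ref{lem:half}, and assume for a contradiction that
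\begin{align}
\label{eq:assume}
m\ge C\nu M,\qquad q\ge m^{5M}.
\end{align}
By the induction hypothesis, the entries of $h$ do not all lie in a proper subfield of $\F_{q^M}$ containing $\F_q$. Adjoining $h_0,h_1,\dots$ to $\F_q$ in turn therefore produces fields of degrees $1=M_0<M_1<\dots<M_r=M$, where each degree divides the next and $r\le\nu$. Let $h_{\ell_i}$ be the entry that raises the degree from $M_{i-1}$ to $M_i$. Then $\ell_1=0$. For $i\ge2$, the entries before $h_{\ell_i}$ define an MSR code of memory $\ell_i-1\ge1$ and extension degree $M_{i-1}$. The induction hypothesis gives
\begin{align}
\label{eq:ell}
\ell_i\le C\nu M_{i-1},\qquad 1\le i\le r.
\end{align}
For $s\ne s'$, let $\ell(s,s')$ be the first index at which $h^{(s)}$ and $h^{(s')}$ differ. It equals $\ell_i$ for the least $i$ such that $M_i\nmid s-s'$. In particular,
\begin{align}
\label{eq:type}
\ell(s,s')=\ell_i\quad\Longrightarrow\quad s\equiv s'\pmod{M_{i-1}}.
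\end{align}

\subsection{A Family of Channels}

Set
\begin{align*}
d=\min\{M,42\nu\}+5,\qquad\beta=3(d+2),\qquad B=9\beta,\qquad T=3B.
\end{align*}
Beginning at time $0$, we divide time into \emph{slots} of length $T$, and each slot into three \emph{cells} of length $B$. The \emph{entry} of a slot is the first time of its second cell, and the \emph{exit} is the last time of its third cell. We define sets of times $U$ and $V$ by arranging the following slots in order:
\begin{enumerate}
\item $d$ \emph{rising} slots, whose entries $\pi_1<\dots<\pi_d$ belong to $U$;
\item $\lceil\ell_r/T\rceil$ \emph{waiting} slots, whose entries belong to $U$ and whose exits belong to $V$;
\item $M+1$ \emph{working} slots, numbered $0,\dots,M$, whose entries belong to $U$ and whose exits belong to $V$;
\item $d$ \emph{falling} slots, whose exits belong to $V$.
\end{enumerate}
These slots cover an interval $[0,N]$. Its times outside $U\cup V$ are called \emph{ordinary} and form a set $O$. Each cell has at most one time that is not ordinary. Since $\ell_r\le C\nu M/2$, $T\le3969\nu$, and $2d+M+2\le3M+12\le9M$, we have
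\begin{align*}
N+1\le\ell_r+T(2d+M+2)\le\tfrac12C\nu M+35721\,\nu M=C\nu M\le m.
\end{align*}

The channel has rank $0$ at the times in $U$, rank $2$ at the times in $V$, and matrix $(z_t,1)^{\mathsf T}$ at each ordinary time $t$. We allow the parameters $z_t$ to range over $\Omega$. A sequence $u$ is an \emph{$s$-solution on $[0,\tau)$} if, for all $t<\tau$,
\begin{align}
\label{eq:system}
z_tu_t+(h^{(s)}*u)_t=0\quad(t\in O),\qquad\quad u_t=(h^{(s)}*u)_t=0\quad(t\in V).
\end{align}
After the unknowns $u_t$, $t\in V$, are removed, the system on $[0,N]$ is square. Its rows are indexed by $t\notin U$ and its columns by $t\notin V$. Let $f_s(z)$ be its determinant, and define
\begin{align*}
X=\{z\in\Omega^O: f_s(z)=0\text{ for all }s\in\Z_M\}.
\end{align*}
The channel ranks satisfy \eqref{eq:profile}. By Property~\ref{prop:msr}, \emph{$X$ has no point with coordinates in $\F_q$}. We will contradict this statement.

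\section{Separation of Conjugate Codes}
\label{sec:separation}

Two conjugates respond identically to a sequence that started fewer than $\ell(s,s')$ time instances ago. In this section, we show that their responses to older solutions are distinguishable, provided that most of the channel parameters are algebraically independent.

Let $K_\tau=\Fb(z_t:t\in O,\ t<\tau)$. The \emph{deficiency} of an interval $[\tau,\tau')$ is the number of its ordinary times minus the transcendence degree of $K_{\tau'}$ over $K_\tau$. Deficiencies are non-negative and add over consecutive intervals. A parameter $z_t$ is \emph{admissible} if $z_t+h_0^{(s)}\neq0$ for all $s$.

\begin{defn}
Let $\tau$ be a multiple of $B$. The parameters are \emph{tame} on $[0,\tau)$ if they are all admissible, every cell in $[0,\tau)$ has deficiency at most $d+1$, and for every $s$ and every multiple $\tau'\le\tau$ of $B$, the $s$-solutions on $[0,\tau')$ form a space of dimension at most $d+2$.
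\end{defn}

\begin{prop}
\label{prop:dense}
Let the parameters be admissible. A non-zero solution on an interval made of whole cells starts at the first time of a cell, and has more than $B/2$ non-zero entries in that cell.
\end{prop}

Indeed, by \eqref{eq:system} a solution can start only at a time in $U$. It is silent at each time of that cell where it vanishes, so Lemma~\ref{lem:silent} applies.

\begin{lem}
\label{lem:separation}
Let $z$ be tame on $[0,\tau)$, where $\tau+B\le N+1$. Let $u$ and $u'$ be sequences on $[0,\tau+B)$ whose restrictions to $[0,\tau)$ are an $s$-solution and an $s'$-solution respectively. Put
\begin{align*}
w=u-u',\qquad\delta=h^{(s)}*u-h^{(s')}*u',
\end{align*}
and call $t$ a \emph{mismatch} if $(w_t,\delta_t)\ne(0,0)$. Suppose that the cell $[\tau,\tau+B)$ has at most $\beta$ mismatches.
\begin{enumerate}
\item If $u'=0$, then $u$ vanishes on $[0,\tau)$.
\item If $s\ne s'$ and $\ell=\ell(s,s')\ge2B$, then $u'_t=0$ for all $t\le\tau-\ell$.
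\end{enumerate}
\end{lem}

\begin{IEEEproof}
In the first case we may take $s'=s$. Then $h_i^{(s)}=h_i^{(s')}$ for $i<2B$ in both cases. At an ordinary time $t<\tau$ we have $\delta_t=-z_tw_t$, so an ordinary mismatch determines the parameter $z_t=-\delta_t/w_t$.

We first show by backward induction that \emph{every cell has at most $\beta$ mismatches}. Let $Q$ and $Q^+$ be consecutive cells with sets of mismatches $S$ and $S^+$, where $|S^+|\le\beta$. Let $K$ be the field generated over $\Fb$ by the parameters before $Q$. For $t\in Q\cup Q^+$,
\begin{align}
\label{eq:delta}
\delta_t=c_t+\sum_{t'\in S\cup S^+,\ t'\le t}h^{(s)}_{t-t'}w_{t'},
\end{align}
where $c_t$ is the contribution of the entries of $u$ and $u'$ before $Q$. Those two initial segments lie in $K$-rational spaces of dimension at most $d+2$. Hence, $K(c)$ has transcendence degree at most $2d+4$ over $K$.

Choose $S_0\subseteq S$ of size $\max\{0,|S|+2\beta-B\}$, and let $L=K(c,\,w_t:t\in S_0)$. Using \eqref{eq:delta}, regard the equations $\delta_t=0$ for $t\in Q^+\setminus S^+$ as a linear system over $L$ in the unknowns $w_t$, $t\in(S\setminus S_0)\cup S^+$. The difference of two solutions has at most $B-\beta$ non-zero entries and is silent at $B-\beta$ or more times of $Q^+$. By Lemma~\ref{lem:silent}, it vanishes on $Q$. Thus the system determines $w$ on $Q$, and $w_t,\delta_t\in L$ for all $t\in Q$. It follows that $L$ contains at least $|S|-1$ parameters of $Q$. Comparing transcendence degrees over $K$ gives
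\begin{align*}
|S|-1-(d+1)\le2d+4+|S_0|,
\end{align*}
that is, $|S|\le\beta+|S_0|$. If $S_0$ were non-empty, this would read $B\le3\beta$. Therefore $|S|\le\beta$, which completes the induction.

The first statement now follows from Property~\ref{prop:dense}, since $\beta<B/2$.

Suppose that the second statement fails. Let $a\le\tau-\ell$ be the first time at which $u$ or $u'$ is non-zero. It is the first time of a cell $Q$. On $[0,a+\ell)$ we have $h^{(s)}*u'=h^{(s')}*u'$, so $w$ is an $s$-solution there. By Property~\ref{prop:dense} and the bound on mismatches, $w$ vanishes on every cell contained in $[0,a+\ell)$. In particular $u=u'$ on $Q$, and $u'$ starts at $a$.

The interval $J=[a+\ell,a+\ell+B)$ meets at most two cells. These cells contain all non-zero entries of $w$ up to the end of $J$, and they have at most $2\beta$ mismatches. The equations
\begin{align*}
\bigl((h^{(s')}-h^{(s)})*u'\bigr)_t=(h^{(s)}*w)_t-\delta_t,\qquad t\in J,
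\end{align*}
form a triangular system for the entries of $u'$ on $Q$, with non-zero diagonal entry $h_\ell^{(s')}-h_\ell^{(s)}$. Consequently, these entries generate a field of transcendence degree at most $4\beta=12(d+2)$ over $\Fb$. On the other hand, $u'$ is non-zero at more than $B/2-1$ ordinary times of $Q$, and this field contains $z_t=-(h^{(s')}*u')_t/u'_t$ for each of them. Its transcendence degree therefore exceeds $B/2-(d+2)=12.5(d+2)$, which is a contradiction.
\end{IEEEproof}

\section{Failure of a Single Conjugate}
\label{sec:slot}

\subsection{The Condition at an Exit}

In this section, we fix a slot $[\tau,b]$ with entry $a$ and exit $b\in V$. We assume that the earlier parameters are tame on $[0,\tau)$ and that every solution space on $[0,\tau)$ has dimension at most $d+1$. Let $K=K_\tau$, let $I$ be the set of ordinary times of the slot, and let $R=I\cup\{b\}$.

Let $\cW_s$ be the space spanned by the $s$-solutions on $[0,\tau)$, padded with zeros, together with $e_a$ if $a\in U$. This space is $K$-rational. For admissible $z_I$, each $u\in\cW_s$ can be changed on $I$ in exactly one way so as to become an $s$-solution $\hat u$ on $[0,b)$. Define
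\begin{align*}
\lambda_s(u)=(h^{(s)}*\hat u)_b .
\end{align*}
The $s$-solutions on $[0,b]$ are the sequences $\hat u$ with $\lambda_s(u)=0$. If $\lambda_s$ vanishes on all of $\cW_s$, then row $b$ of the system \eqref{eq:system} is a combination of the earlier rows. In this case $f_s=0$, whatever the later parameters are.

To describe $\lambda_s$, we define $y=y^{(s)}\in\Omega^R$ by the backward recursion
\begin{align}
\label{eq:y}
y_b=1,\qquad(z_t+h_0^{(s)})y_t+\sum_{t'\in R,\ t'>t}h^{(s)}_{t'-t}y_{t'}=0\quad(t\in I).
\end{align}
Equivalently, every sequence $v$ supported on $I$ satisfies $\sum_{t\in I}y_tz_tv_t+\sum_{t\in R}y_t(h^{(s)}*v)_t=0$. Taking first $v=\hat u-u$ and then $v=\partial\hat u/\partial z_t$, and using \eqref{eq:system}, we obtain
\begin{align}
\label{eq:lambda}
\lambda_s(u)=\sum_{t\in R}y_t\,(h^{(s)}*u)_t,\qquad\quad\frac{\partial\lambda_s(u)}{\partial z_t}=y_t\hat u_t\quad(t\in I).
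\end{align}
The recursion \eqref{eq:y} can be solved for $z_t$ when $y_t\neq0$. It therefore identifies the set of admissible $z_I$ for which all $y_t\ne0$ with the set of vectors $y$, $y_b=1$, at which the linear forms
\begin{align}
\label{eq:forms}
y_t\quad\text{and}\quad\bigl(h_0^{(s')}-h_0^{(s)}\bigr)y_t-\sum_{t'\in R,\ t'>t}h^{(s)}_{t'-t}y_{t'}\qquad(t\in I,\ s'\in\Z_M)
\end{align}
are all non-zero. This identification is an isomorphism defined over $\Fb$. None of the forms is identically zero, since $h_{b-t}\neq0$ by Lemma~\ref{lem:silent}.

\begin{lem}
\label{lem:visible}
Let $u\in\cW_s$, $t\in R$, and $\gamma\in\Omega$. If $h^{(s)}*(u+\gamma e_t)$ vanishes on $R\setminus\{t\}$, then $u=0$. In particular, if $\hat u$ vanishes on $I$, then $u=0$.
\end{lem}

\begin{IEEEproof}
The sequence $u+\gamma e_t$ is silent throughout the slot, except possibly at $a$ and $t$. By the first part of Lemma~\ref{lem:separation}, it vanishes before the slot. If $u\ne0$, then $u$ is a multiple of $e_a$. The sequence $u+\gamma e_t$ then starts no later than $a$, has at most two non-zero entries, and has more than two silent times after $a$. This contradicts Lemma~\ref{lem:silent}. For the last statement, note that $\hat u=u$ in that case, and take $t=b$ and $\gamma=0$.
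\end{IEEEproof}

\subsection{The Failure Locus}

Let $Z_s$ be the set of admissible $z_I$ such that $y_t^{(s)}\ne0$ for all $t\in I$ and $\lambda_s$ vanishes on $\cW_s$.

\begin{lem}
\label{lem:locus}
The following statements hold for every $s$:
\begin{enumerate}
\item If the parameters $z_I$ are algebraically independent over $K$, then all $y^{(s)}_t$ are non-zero, and $\lambda_s(u)\ne0$ for every non-zero $K$-rational $u\in\cW_s$.
\item The set $Z_s$ is non-empty, irreducible, defined over $K$, and of codimension $\dim\cW_s$. As $u$ runs through a basis of $\cW_s$, the functions $\lambda_s(u)$ of $z_I$ have independent differentials at every point of $Z_s$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
By Lemma~\ref{lem:visible}, the map $u\mapsto(h^{(s)}*u)_R$ is injective on $\cW_s$. In the first statement, the $y_t$, $t\in I$, are algebraically independent over $K$, so the claim follows from \eqref{eq:lambda}.

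Let $\cY\subseteq\Omega^R$ be the annihilator of the image of this map. It is $K$-rational of codimension $\dim\cW_s$. Consider the form $y_b$ or one of the forms in \eqref{eq:forms}. Its coefficient vector is non-zero and agrees with a multiple of $(h^{(s)}*e_t)_R$ outside a single time $t$. By Lemma~\ref{lem:visible}, this vector is not in the image, so the form does not vanish on $\cY$. Hence, $Z_s$ is isomorphic to a non-empty open subset of the affine space $\{y\in\cY:y_b=1\}$. Finally, the differential $(y_t\hat u_t)_{t\in I}$ of $\lambda_s(u)$ is non-zero for $u\ne0$, again by Lemma~\ref{lem:visible}.
\end{IEEEproof}

The next lemma limits the effect of a failure of $s$ on the other conjugates.

\begin{lem}
\label{lem:others}
Suppose that $a\in U$, that $\dim\cW_s=d+1$, and that $z_I$ is a generic point of $Z_s$ over $K$. Let $s'\neq s$ and $\ell=\ell(s,s')$.
\begin{enumerate}
\item If $\ell<2B$, then $\lambda_{s'}(e_a)\ne0$.
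\item If $\ell\ge2B$, then $\lambda_{s'}(u')\ne0$ for every $K$-rational $u'\in\cW_{s'}$ that starts no later than $b-B-\ell$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
The set $I$ consists of the first cell of the slot and the set $I'$ of the $2B-2$ times between $a$ and $b$. By the first part of Lemma~\ref{lem:separation}, no non-zero padded solution $u$ has $h^{(s)}*u$ equal to zero on the first cell. Every vector on $I'\cup\{b\}$ that is orthogonal to $h^{(s)}*e_a$ can therefore be completed on the first cell to an element of $\cY$. It follows that $y_{I'}$ has transcendence degree $|I'|-1$ over $K$. Since $z_{I'}$ determines $y_{I'}$, its transcendence degree is at least as large.

Lemma~\ref{lem:phi} in the Appendix shows that the numerator $\Phi_s$ of $\lambda_s(e_a)$ is an irreducible polynomial in $z_{I'}$. Thus $z_{I'}$ is a generic zero of $\Phi_s$. The same lemma shows that $\Phi_s$ does not divide $\Phi_{s'}$ when $\ell<2B$. This proves the first statement.

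Now let $\ell\ge2B$, and suppose that $\lambda_{s'}(u')=0$ for a $K$-rational $u'$. Then the function $\lambda_{s'}(u')$ vanishes on all of $Z_s$. By the Jacobian criterion, its differential at $z_I$ equals that of $\lambda_s(u)$ for some $u\in\cW_s$. By \eqref{eq:lambda},
\begin{align*}
y_t^{(s')}\hat u'_t=y_t^{(s)}\hat u_t,\qquad t\in I.
\end{align*}
On the last cell of the slot, the recursions \eqref{eq:y} for $s$ and $s'$ coincide, so that $y^{(s')}_t=y^{(s)}_t\ne0$. Hence, $\hat u$ and $\hat u'$ have no mismatch in that cell other than possibly $b$. The slot has deficiency $d+1$ and all spaces $\cW_{s''}$ have dimension at most $d+2$, so the parameters are tame on $[0,b+1-B)$. By the second part of Lemma~\ref{lem:separation}, $\hat u'$ vanishes up to time $b+1-B-\ell$, and so does $u'$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:component}

\subsection{Scheduling the Failures}

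\begin{defn}
A \emph{schedule} is an injective map $\Sigma$ from a subset of $\Z_M$ to the set $\{0,\dots,M\}$ of working slots, such that $\Sigma(s)\equiv s$ or $\Sigma(s)\equiv s-1\pmod M$. It is \emph{complete} if it is defined on all of $\Z_M$. A \emph{realization} of $\Sigma$ is a point $z\in\Omega^O$ chosen one slot at a time. In slot $\Sigma(s)$, the parameters form a generic point of $Z_s$ over the field of the earlier parameters. In every other slot, they are algebraically independent over that field.
\end{defn}

We call a time a \emph{pivot} of a space of sequences if one of its elements starts at that time. The number of pivots equals the dimension. In a $K$-rational space, each pivot is the start of a $K$-rational element.

\begin{lem}
\label{lem:schedule}
Every schedule has a realization, which is unique up to isomorphism over $\Fb$. The assumptions of Section~\ref{sec:slot} hold at every slot whose exit is in $V$, and $\dim\cW_s=d+1$ in slot $\Sigma(s)$. In the last falling slot, the pivots of $\cW_s$ are $\pi_1$ and $\pi_2$ if $s$ is scheduled, and $\pi_1$ alone otherwise.
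\end{lem}

\begin{IEEEproof}
We proceed by induction over the slots, and follow the pivots of the space of $s'$-solutions for each $s'$. An entry in $U$ adds one pivot. An exit in $V$ removes none if $\lambda_{s'}=0$, and otherwise removes exactly one, namely the latest start of a sequence $u'$ with $\lambda_{s'}(u')\ne0$. By Lemma~\ref{lem:locus}, an exit of an unassigned slot removes the latest pivot. The pivots before the first working slot are therefore $\pi_1,\dots,\pi_d$.

We claim that each working slot preserves $\pi_1$ and $\pi_2$, and removes exactly one pivot unless it is assigned to $s'$. As long as this holds, the dimension between working slots is $d$ before slot $\Sigma(s')$ and $d+1$ after it, and every slot has deficiency $0$ or $d+1$. The parameters thus remain tame, and Lemmas~\ref{lem:locus} and~\ref{lem:others} apply to the next slot.

Consider a working slot with exit $b$ that is not assigned to $s'$. By these two lemmas, one of the following holds:
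\begin{enumerate}
\item[(a)] The slot removes the pivot that it has just added.
\item[(b)] The slot is assigned to some $s\ne s'$, and $\lambda_{s'}(u')\ne0$ for all $K$-rational $u'$ that start no later than $b-B-\ell(s,s')$.
\end{enumerate}
Because of the waiting slots, $\pi_d\le b-B-\ell_r$. Hence, a pivot is removed in both cases, and $\pi_i$ can be removed only if $\pi_{i+1},\dots,\pi_d$ are already gone. Before $\pi_2$ can be removed, there must thus be at least $d-2$ pivots that were added in working slots. We show that there are never this many between two slots.

There are at most $M+1$ such pivots, which suffices if $M\le42\nu$. Otherwise $T\ge3402\nu=C\nu/21$. Let $\pi$ be the earliest such pivot at a given moment, and suppose that it was added in slot $j_0$. There is no later pivot at the end of slot $j_0$. In a slot $j>j_0$, the number of pivots later than $\pi$ grows by at most one. It can grow only if the slot is assigned to $s'$, or if case (b) holds with $\pi>b-B-\ell(s,s')$. In the latter situation, write $\ell(s,s')=\ell_i$. Since $b-\pi=(j-j_0)T+2B-1$, we obtain from \eqref{eq:ell} that
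\begin{align*}
0<j-j_0<\ell_i/T\le21M_{i-1}.
\end{align*}
By \eqref{eq:type} and the definition of a schedule, $j$ is congruent to $s'$ or $s'-1$ modulo $M_{i-1}$. This leaves at most $42$ values of $j$ for each $i$. Counting also slot $\Sigma(s')$ and $\pi$ itself, there are at most $42r+2\le42\nu+2<d-2$ pivots from working slots. The claim follows.

Each falling slot removes the latest pivot, which gives the last statement of the lemma. Uniqueness follows from the uniqueness of generic points.
\end{IEEEproof}

\subsection{Realizations are Smooth Points}

Let $z$ be a realization of a complete schedule $\Sigma$. Then $z\in X$. For each $s$, the space $\cW_s$ of slot $\Sigma(s)$ has the least possible dimension $d+1$, so the rows of \eqref{eq:system} before the exit of this slot are independent at $z$. By Cramer's rule, $\cW_s$ has a basis that is given near $z$ by rational functions over $\Fb$ of the earlier parameters. Applying $\lambda_s$ to this basis yields a tuple $g_s$ of $d+1$ rational functions that vanish at $z$. Let $E_s$ be the span of their differentials at $z$.

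The functions $g_s$ do not involve any slot after $\Sigma(s)$. By Lemma~\ref{lem:locus}, their differentials with respect to the parameters of slot $\Sigma(s)$ are independent. The Jacobian matrix of all these functions is block triangular, and so the sum of the spaces $E_s$ is direct, of dimension $M(d+1)$.

\begin{lem}
\label{lem:smooth}
For each $s$, the differential $\dd f_s$ at $z$ is a non-zero element of $E_s$. Consequently, $z$ lies on exactly one irreducible component $X_\Sigma$ of $X$. This component has codimension $M$ and depends only on $\Sigma$.
\end{lem}

\begin{IEEEproof}
Near $z$, the polynomial $f_s$ vanishes wherever $g_s$ does. Thus $\dd f_s\in E_s$.

By Lemmas~\ref{lem:schedule} and~\ref{lem:locus}, the $s$-solutions on $[0,N]$ form a line, spanned by a sequence $\tilde u$. The matrix of the system therefore has corank one. Let $I$ be the set of ordinary times of slot $\Sigma(s)$ and $b$ its exit. The left kernel is spanned by the dependency that expresses row $b$ through the earlier rows. With coefficient $1$ at $b$, this dependency satisfies \eqref{eq:y}, and so it equals $y^{(s)}$ on $I$. The adjugate of a matrix of corank one is a non-zero multiple of the product of its two kernel vectors. Hence, for some $\gamma\ne0$,
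\begin{align}
\label{eq:df}
\frac{\partial f_s}{\partial z_t}=\gamma\,y^{(s)}_t\tilde u_t,\qquad t\in I.
\end{align}
Since $\tilde u$ starts at $\pi_1$ or $\pi_2$, it does not vanish on $I$, by Lemma~\ref{lem:visible}. Thus $\dd f_s\ne0$.

The $M$ differentials are independent, and the Jacobian criterion applies. The components of $X$ are defined over $\Fb$, so all realizations of $\Sigma$ lie on the same one.
\end{IEEEproof}

\subsection{Moving One Failure}

\begin{lem}
\label{lem:move}
If two complete schedules $\Sigma$ and $\tilde\Sigma$ differ only at one conjugate $s$, then $X_\Sigma=X_{\tilde\Sigma}$.
\end{lem}

\begin{IEEEproof}
Let $\Sigma'$ be their common restriction to $\Z_M\setminus\{s\}$, and let $z$ be a realization of $\Sigma$. Let $Y$ be the closure of the unique component through $z$ of the zero set of the functions $g_{s'}$, $s'\neq s$. Let $H$ be the unique component through $z$ of $Y\cap\{f_s=0\}$. Both exist by Lemma~\ref{lem:smooth} and the Jacobian criterion, and both are defined over $\Fb$. The variety $H$ has codimension one in $Y$. It is irreducible and satisfies $z\in H\subseteq X$, so $H\subseteq X_\Sigma$.

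It suffices to show that $H$ depends only on $\Sigma'$. Then $H$, and hence $X_\Sigma$, also contains the realizations of $\tilde\Sigma$, and Lemma~\ref{lem:smooth} gives the result. Note that any polynomial over $\Fb$ that is non-zero at $z$ is also non-zero at the generic points of $Y$ and $H$. This covers admissibility, the conditions $y_t\ne0$, and the minors used to define the functions $g_{s'}$ and to certify their independence.

We first identify $Y$. At a generic point of $Y$, the parameters of each slot $\Sigma(s')$, $s'\ne s$, satisfy $d+1$ equations with independent differentials over the field of the earlier parameters. Each such slot has deficiency at least $d+1$. The total deficiency is the codimension $(M-1)(d+1)$ of $Y$. Thus these slots have deficiency exactly $d+1$, and all others have deficiency zero. By induction over the slots and Lemma~\ref{lem:locus}, the generic point of $Y$ is a realization of $\Sigma'$.

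Let $I_*$ be the set of ordinary times of the last falling slot. The functions $g_{s'}$ do not involve this slot, so $Y=Y^-\times\Omega^{I_*}$ for an irreducible variety $Y^-$. We claim that the projection of $H$ to $Y^-$ is dense. If not, then a comparison of dimensions gives $H=H^-\times\Omega^{I_*}$, with $H^-$ defined over $\Fb$. Let $K$ be the field generated over $\Fb$ by the coordinates of $z$ before the last slot. The conormal space of $H$ at $z$, which is
\begin{align*}
\Omega\,\dd f_s\oplus\bigoplus_{s'\ne s}E_{s'},
\end{align*}
is then $K$-rational. The space $E_s$ is also $K$-rational, and hence so is their intersection $\Omega\,\dd f_s$. By \eqref{eq:df}, the restriction of $\tilde u$ to the ordinary times $I$ of slot $\Sigma(s)$ is a multiple of a $K$-rational vector.

Now $\tilde u=\hat u$ for a non-zero $u$ with $\lambda_s(u)=0$ in the space $\cW_s$ of the last slot. Every non-zero element of this space starts at $\pi_1$ or $\pi_2$, so restriction to $I$ is injective on it by Lemma~\ref{lem:visible}. Therefore $u$ is itself a multiple of a $K$-rational vector. This contradicts the first part of Lemma~\ref{lem:locus} and proves the claim.

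Consequently, a generic point of $H$ agrees with a realization of $\Sigma'$ before the last slot. For this realization, the space $\cW_s$ of the last slot has dimension one, and the equation $f_s=0$ says that $\lambda_s$ vanishes on it. The remaining coordinates of the point thus lie in the set $Z_s$ of the last slot and have deficiency one. By Lemma~\ref{lem:locus}, they form a generic point of $Z_s$. This describes the generic point of $H$ in terms of $\Sigma'$ alone.
\end{IEEEproof}

\subsection{A Component Defined over the Ground Field}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Let $\Sigma_0$ assign slot $s$ to the conjugate $s$, for $0\le s\le M-1$. The automorphism $x\mapsto x^q$ of $\Omega$ sends $h^{(s)}$ to $h^{(s+1)}$. It permutes the components of $X$, and it maps a realization of $\Sigma_0$ to a realization of the schedule $\Sigma_1$ given by
\begin{align*}
\Sigma_1(0)=M-1,\qquad\Sigma_1(s)=s-1\quad(1\le s\le M-1).
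\end{align*}
Thus it maps $X_{\Sigma_0}$ to $X_{\Sigma_1}$.

We can pass from $\Sigma_0$ to $\Sigma_1$ by moving one conjugate at a time. First move the conjugate $0$ to the vacant slot $M$. Next, for $s=1,\dots,M-1$ in turn, move the conjugate $s$ to slot $s-1$. Finally, move the conjugate $0$ to slot $M-1$. Each step produces a complete schedule, so $X_{\Sigma_0}=X_{\Sigma_1}$ by Lemma~\ref{lem:move}. Hence, $X_{\Sigma_0}$ is an absolutely irreducible variety defined over $\F_q$.

Its dimension $e=|O|-M$ satisfies $0<e\le m$. Each $f_s$ has degree at most $m$, so the B\'ezout inequality \cite{heintz} bounds the degree of $X_{\Sigma_0}$ by $\Delta=m^M$. By \eqref{eq:assume}, we have $q\ge\Delta^5>2(e+1)\Delta^2$ and $\Delta\ge(2C)^2$. Theorem~\ref{thm:cm} gives
\begin{align*}
|X_{\Sigma_0}(\F_q)|\ge q^e\bigl(1-\Delta^{-1/2}-5\Delta^{-2/3}\bigr)>0.
\end{align*}
But $X$ has no point over $\F_q$. This contradiction completes the induction on $M$.
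\end{IEEEproof}

\begin{rem}
The argument does not apply to linearized Reed--Solomon codes, as it must not. In an optimal block code, any $k$ symbols determine the source, and the received symbols form a single system with no triangular structure. In a convolutional code, the channel above keeps the number of unresolved unknowns near $d$ at all times. A permanent failure of one conjugate then costs only $d+1$ conditions, however long the stream is.
\end{rem}

\section{Code Existence}
\label{sec:existence}

Theorem~\ref{thm:upper} follows by counting the determinants that must be non-zero. The same method has been used for convolutional codes in the Hamming metric \cite{hst,lieb} and for rank metric block codes \cite{neri}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Treat the entries of $\bG_0,\dots,\bG_m$ as variables. Each determinant in Property~\ref{prop:msr} with $j=m$ is a polynomial over $\F_q$ of degree $k(m+1)$. It is not the zero polynomial, because an MSR code exists over some extension of $\F_q$ \cite[Theorem 6]{mbk}. Up to a scalar, it depends only on the column spaces of the matrices $\bA_t$.

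The space $\F_q^n$ has fewer than $4q^{\rho(n-\rho)}$ subspaces of dimension $\rho$. If $\sum_t\rho_t=k(m+1)$, then
\begin{align*}
\sum_{t=0}^m\rho_t(n-\rho_t)=k(n-k)(m+1)-\sum_{t=0}^m(\rho_t-k)^2 .
\end{align*}
Since $\sum_{i\in\Z}q^{-i^2}<3$, there are fewer than $12^{m+1}q^{k(n-k)(m+1)}$ determinants to consider. Their product is non-zero at some point over $\F_{q^M}$ whenever the field size exceeds its degree, and so whenever
\begin{align*}
q^M\ge k(m+1)\,12^{m+1}\,q^{k(n-k)(m+1)}.
\end{align*}
At such a point $\bG_0$ has full rank, as is seen by taking all $\rho_t=k$, and the code is MSR. The second statement of the theorem is immediate. The first follows from $k(m+1)12^{m+1}\le2^{(k+4)(m+1)}\le q^{5k(n-k)(m+1)}$.
\end{IEEEproof}

\section{Conclusion}

For fixed $n$ and $k$ and large ground fields, the least extension degree of an MSR code is linear in the memory up to a logarithmic factor, and the degree beyond which such codes always exist is $\Theta(m)$. In particular, no construction that works with one extension degree for infinitely many ground fields can have $M=o(m/\log m)$. Optimal block codes over the same networks need only $M=n$. The growth of the extension degree is therefore a cost of causal, time-invariant encoding under a deadline.

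Three questions remain. The factor $\nu(M)$ comes from chains of subfields, and we do not know whether it can be removed. The lower bound uses only a code of rate $1/2$ derived from the given one, so it leaves open whether the factor $k(n-k)$ in Theorem~\ref{thm:upper} is necessary. Finally, the size of $q$ is used only to find a rational point through Theorem~\ref{thm:cm}. A nearly linear bound for a fixed ground field would need a different way to produce that point.

\appendices

\section{The Response to a Single Erased Packet}

We use the notation of Section~\ref{sec:slot}, with $a\in U$. Let $I'$ be the set of the $2B-2$ times between $a$ and $b$, and put $\zeta_t=z_t+h_0^{(s)}$. The completion $\hat u$ of $u=e_a$ satisfies $\hat u_t=-\zeta_t^{-1}\sum_{t'<t}h^{(s)}_{t-t'}\hat u_{t'}$ for $t\in I'$. Expanding this recursion writes $\lambda_s(e_a)$ as a sum over increasing paths from $a$ to $b$. We index a path by the set $S\subseteq I'$ of times that it skips. Since $h_1=1$, we obtain
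\begin{align}
\label{eq:phi}
\Phi_s\triangleq\lambda_s(e_a)\prod_{t\in I'}(-\zeta_t)=\sum_{S\subseteq I'}\ \prod_{t\in S}(-\zeta_t)\prod_{P}h^{(s)}_{|P|+1},
\end{align}
where $P$ ranges over the maximal runs of consecutive times in $S$.

\begin{lem}
\label{lem:phi}
Each $\Phi_s$ is irreducible as a polynomial in $z_{I'}$ over $\Omega$. If $s\ne s'$ and $\ell(s,s')<2B$, then $\Phi_s$ does not divide $\Phi_{s'}$.
\end{lem}

\begin{IEEEproof}
We omit the superscript $(s)$. The Hankel matrices $(h_{1+i+j})_{0\le i,j\le1}$ and $(h_{2+i+j})_{0\le i,j\le2}$ are non-singular. Otherwise, there would be a non-zero sequence supported on $\{0,1\}$ and silent on $\{2,3\}$, or one supported on $\{0,1,2\}$ and silent on $\{4,5,6\}$, contrary to Lemma~\ref{lem:silent}.

The polynomial $\Phi_s$ has degree one in each variable. A factorization would split the variables into two non-empty sets, and would thus separate some adjacent pair $\zeta_t,\zeta_{t+1}$. Setting all other variables $\zeta_{t'}$ to zero would express
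\begin{align*}
1-h_2\zeta_t-h_2\zeta_{t+1}+h_3\zeta_t\zeta_{t+1}
\end{align*}
as a polynomial in $\zeta_t$ times a polynomial in $\zeta_{t+1}$. This forces $h_3=h_2^2$, which contradicts the non-singularity of the first Hankel matrix.

Next, fix $t\in I'$ with at least two elements of $I'$ on each side, and give $z_t$ a constant value. If $\zeta_t=0$, then by \eqref{eq:phi}, $\Phi_s$ becomes the product of a polynomial in the earlier variables and one in the later variables. No other value has this property. Indeed, for $0\le i,j\le2$, the coefficient of the product of $-\zeta_{t'}$ over the $i$ times just before $t$ and the $j$ times just after $t$ is
\begin{align*}
h_{i+1}h_{j+1}-\zeta_th_{i+j+2}.
\end{align*}
For $\zeta_t\ne0$, these coefficients form a matrix of rank at least two, whereas such a product would give rank at most one.

Suppose that $\Phi_s$ divides $\Phi_{s'}$. Both are irreducible, so they are proportional, and the previous paragraph shows that $h_0^{(s)}=h_0^{(s')}$. The variables $\zeta_t$ are then the same for $s$ and $s'$. Both polynomials have constant term $1$ in these variables, so they are equal. Comparing the coefficients for which $S$ is a single run gives $h_i^{(s)}=h_i^{(s')}$ for all $i\le2B-1$, that is, $\ell(s,s')\ge2B$.
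\end{IEEEproof}

\end{document}
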